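\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Main Theorem (informal)}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lo}{L_{\mathrm{o}}}
\newcommand{\Lc}{L_{\mathrm{c}}}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Giant Components in Random Temporal Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of a graph $G$ with probability $p$, order the kept edges at random, and allow only paths that respect this order. Becker et al.\ proved that for $G=K_n$ the largest temporally connected component, open or closed, grows from $o(n)$ to $n-o(n)$ vertices at $p=\log n/n$.

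We extend this theorem to regular expanders. Let $G$ be $d$-regular with second eigenvalue at most $\theta d$. If $\theta\le\theta_*=0.5524\ldots$, the threshold for both kinds of components is $\log n/d$, and we determine the number of vertices outside the giant component up to a factor $n^{o(1)}$. For every $\theta<1$ we find the optimal constant $C(\theta)$ such that, beyond $p=C(\theta)\log n/d$, there is a giant closed component that contains any prescribed vertex with high probability. It equals $1$ exactly when $\theta\le\theta_*$. Finally, the giant open component has a sharp threshold on every expander with $d\gg\log n$.
\end{abstract}

\noindent\textbf{Keywords:} random temporal graph, expander, spectral gap, sharp threshold, temporal connected component

\section{Introduction}

In a temporal graph every edge carries a time label, and a path can be used only if its labels increase. Reachability is then not transitive, and there are two natural notions of a connected component. In both, all vertices of the component must reach one another. The connecting paths of an \emph{open} component may visit any vertex, while those of a \emph{closed} component have to stay inside it.

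\paragraph*{Random Temporal Graphs over the Complete Graph.}
Given a base graph $G$, let $\F_p(G)$ be the temporal graph that keeps each edge with probability $p$ and orders the kept edges at random. Casteigts, Raskin, Renken and Zamaraev~\cite{CRRZ} showed that in $\F_p(K_n)$ a fixed pair of vertices becomes connected at $p=\log n/n$, and all pairs do at $p=3\log n/n$. Becker, Casteigts, Crescenzi, Kodric, Renken, Raskin and Zamaraev~\cite{Becker} proved that $\log n/n$ is also the sharp threshold at which the largest open component and the largest closed component grow from $o(n)$ to $n-o(n)$ vertices. Atamanchuk, Devroye and Lugosi~\cite{ADL} showed that components have bounded size when $p=c\log n/n$ with $c<1$. Lengths of temporal paths were studied by Broutin, Kam\v{c}ev and Lugosi~\cite{BKL}.

\paragraph*{Other Base Graphs.}
The model $\F_p(G)$ appears in~\cite{Becker} as a tool, for base graphs of minimum degree $n-(\log n)^{O(1)}$. More recently, the set reachable from one vertex has been analyzed in stochastic block models~\cite{BLP} and in graphon models~\cite{BC}, and temporal connectivity has been analyzed in random geometric graphs~\cite{RGG}. These works do not treat giant components over a sparse deterministic base graph.

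For static percolation, the corresponding theory is well developed. On $d$-regular graphs whose nontrivial eigenvalues are $o(d)$, the giant component appears at $p=1/d$, just as on the complete graph~\cite{FKM}. On expanders of bounded degree it is unique and has a sharp threshold~\cite{ABS,BBLR}. We ask how much expansion is needed for the theorem of Becker et al.

\subsection{Contributions}

Let $\zeta_*=1.1996\ldots$ be the positive root of $\zeta\tanh\zeta=1$, and let $\theta_*=1/\cosh\zeta_*=0.5524\ldots$. Define
\[
C(\theta)=1\quad\text{for }\theta\le\theta_*,\qquad
C(\theta)=\frac{\theta_*\arcosh(1/\theta_*)}{\theta\arcosh(1/\theta)}\quad\text{for }\theta_*<\theta<1 .
\]
This function is continuous, and it is strictly increasing on $[\theta_*,1)$.

\begin{maintheorem}
Fix $\theta<1$ and $\eps>0$. Let $G$ be a $d$-regular graph on $n$ vertices with second largest eigenvalue at most $\theta d$, and consider $\F_p(G)$.
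\begin{enumerate}[(i)]
\item If $\theta\le\theta_*$, then the largest component, open or closed, has size $o(n)$ a.a.s.\ for $p\le(1-\eps)\log n/d$, and size $n-o(n)$ a.a.s.\ for $p\ge(1+\eps)\log n/d$.
\item For every $\theta$, if $p\ge(1+\eps)C(\theta)\log n/d$, then there is a closed component of size $n-o(n)$ that contains any prescribed vertex a.a.s. This fails for every constant smaller than $C(\theta)$.
\item For every $\theta$, if $d/\log n\to\infty$, then the largest open component grows from $o(n)$ to $n-o(n)$ vertices at a sharp threshold $p_c(G)$.
\end{enumerate}
\end{maintheorem}

The main theorem of~\cite{Becker} is the case $G=K_n$ of~(i). The formal statements are Theorems~\ref{thm:closed}--\ref{thm:sharp}.

\subsection{Significance of the Results \& Techniques}

\textbf{Results.}
Parts (i) and (ii) need no assumption on short cycles or on negative eigenvalues. The only restriction on the degree is the one forced by $p\le1$. In contrast with~\cite{FKM}, the eigenvalue ratio need not tend to zero. Part~(i) also extends to all regular expanders of linear degree, however small their constant spectral gap.

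In the setting of~(i) we describe the whole supercritical phase. For $d\gg\log n$ and $p=c\log n/d$ with $1<c<3$, the giant component misses $n^{(3-c)/2+o(1)}$ vertices. For $c>3$ it misses none, so the connectivity threshold of~\cite{CRRZ} carries over as well.

Two questions remain open. First, the optimality in~(ii) concerns prescribed vertices. If only the size of the component matters, we show that the supremum of the $\theta$ for which (i) holds lies between $\theta_*$ and $4/5$, but we do not determine it. Second, we prove~(iii) for open components only.

\vskip2ex\noindent
\textbf{Techniques.}
From~\cite{Becker} we take the plan of revealing the two ends of the time interval first and joining all pairs in the middle. The foremost forest analysis used there needs each newly reached vertex to be almost uniform, which is false on a sparse graph. We replace it by a second moment argument over a carefully chosen random walk.

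The analytic input is a spreading inequality for $e^{tP}$, where $P$ is the transition matrix of $G$. Its proof uses symmetrization and convexity in the manner of the entropy bound of Gou\"ezel, Math\'eus and Maucourant~\cite{GMM}, who refined an argument of Ledrappier. Their lower bound on the entropy of a random walk with spectral radius $\theta$ equals $2$ exactly at $\theta=\theta_*$. A flow argument turns the spreading inequality into a walk that is unpredictable on all time scales. The use of unpredictable paths in percolation is due to Benjamini, Pemantle and Peres~\cite{BPP}, and our coupling of the walk with a growing set is modeled on~\cite{DF,MP}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and an auxiliary Poisson model. Section~\ref{sec:core} proves the core result on reachability between two sets. Section~\ref{sec:closed} deduces part~(i) and the positive half of~(ii), and Section~\ref{sec:opt} proves optimality. Part~(iii) is proved in Section~\ref{sec:sharp}.

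\section{Preliminaries}\label{sec:prelim}

Graphs are simple and logarithms are natural. Limits are taken along sequences of graphs with $n\to\infty$, and a.a.s.\ means with probability $1-o(1)$.

\subsection{Temporal Graphs}

To sample $\G\sim\F_p(G)$, give the edges of $G$ independent uniform labels in $[0,1]$ and keep those with label at most $p$. A vertex $u$ \emph{reaches} $v$ if $u=v$ or some path from $u$ to $v$ has increasing labels. A set $S$ reaches a set $T$ if some vertex of $S$ reaches some vertex of $T$. We write $\Lo$ for the largest size of a set $Z$ whose vertices all reach one another in $\G$. We write $\Lc\le\Lo$ for the largest size of a set $Z$ whose vertices all reach one another in $\G[Z]$, in which case $\G[Z]$ is \emph{temporally connected}.

Throughout, $G=(V,E)$ is $d$-regular with $n$ vertices, $\lambda_2$ is its second largest adjacency eigenvalue, and $P$ is its adjacency matrix divided by $d$. A given path with $k$ edges is temporal with probability $p^k/k!$. Hence
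\begin{equation}\label{eq:first}
\Pr[u\text{ reaches }v]\le e^{pdP}(u,v).
\end{equation}

\subsection{Expanders}

\begin{definition}
Let $\theta,\alpha\in(0,1)$. The graph $G$ is a \emph{$(\theta,\alpha)$-expander} if $\lambda_2\le(1-\alpha)d$, and $\langle f,Pf\rangle\le\theta\|f\|_2^2$ for every $f$ supported on at most $\alpha n$ vertices.
\end{definition}

If $\lambda_2\le\theta d$ with $\theta\ge0$, then $\langle f,Pf\rangle\le\theta\|f\|_2^2+(\sum f)^2/n$. So $G$ is a $(\theta+\alpha,\alpha)$-expander for all $0<\alpha<1-\theta$. If $d=\Omega(n)$ and $\lambda_2\le(1-\Omega(1))d$, then $G$ is a $(\theta_*,\alpha)$-expander for a small constant $\alpha$. We also use the standard fact that $\lambda_2\le(1-\alpha)d$ implies
\begin{equation}\label{eq:cut}
e(X,V\setminus X)\ge\alpha d|X|(1-|X|/n)\qquad\text{for all }X\subseteq V.
\end{equation}

The function $\cosh(z)/z$ decreases on $(0,\zeta_*]$ and increases afterwards. Therefore, with $\zeta=\arcosh(1/\theta)$,
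\begin{equation}\label{eq:C}
\frac1{C(\theta)}=\min_{w\ge1}\frac{\theta\cosh(w\zeta)}{w}.
\end{equation}

\subsection{The Poisson Model}

Let $H$ be a subgraph of $G$. In the \emph{Poisson model} on $H$, the labels of each edge form an independent Poisson process of rate $1/d$. Disjoint time intervals are independent in this model. Like $\F_p(H)$, it is invariant under time reversal. The following comparison uses McDiarmid's edge-by-edge argument~\cite{McD}.

\begin{lemma}\label{lem:compare}
For $p\le1$, the probability that $S$ reaches $T$ in $\F_p(H)$ is at least the probability that it does so by time $pd$ in the Poisson model on $H$.
\end{lemma}
\begin{proof}
Multiply the labels of $\F_p(H)$ by $d$, and pass from one model to the other one edge $e$ at a time. Condition on the other edges, and suppose that $S$ does not reach $T$ without $e$. A path uses $e$ at most once. So there is a set $J\subseteq[0,pd]$ such that $S$ reaches $T$ exactly when $e$ has a label in $J$. This has probability $|J|/d$ with a uniform label, and $1-e^{-|J|/d}\le|J|/d$ with Poisson labels.
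\end{proof}

\begin{lemma}\label{lem:seed}
Fix $\alpha,\eps>0$. Let $\lambda_2\le(1-\alpha)d$, and let $H\subseteq G$ have minimum degree at least $(1-\alpha/4)d$. Let $X$ be the set reached from $S\subseteq V(H)$ by time $\eps\log n$ in the Poisson model on $H$.
\begin{enumerate}[(i)]
\item There is $K=K(\alpha,\eps)$ such that, for large $n$, $|S|\ge K$ implies $\Pr[|X|<\log^5n]\le n^{-4}$.
\item If $V(H)=V$ and $|S|\ge n^{1-o(1)}$, then $|X|=n-o(n)$ a.a.s. The same holds for the set reached from $S$ in $\F_p(H)$ when $p\ge\eps\log n/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:cut}, a reached set of size $j\le n/2$ gains a vertex at rate at least $\alpha j/4$. So the time needed in~(i) is dominated by a sum of independent exponential variables with these rates, for $K\le j\le\log^5n$. Its moment generating function at $\alpha K/8$ is $\prod_j(1-K/(2j))^{-1}\le(e\log^5n)^K$. The failure probability is thus at most $(e\log^5n)^Kn^{-\alpha\eps K/8}$, which proves~(i).

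In~(ii), the rate is also at least $\alpha(n-j)/4$ for $j\ge n/2$. The expected time to reach $n-n/\log n$ vertices is therefore $o(\log n)$, and Markov's inequality applies. Lemma~\ref{lem:compare}, applied to each target vertex, transfers $\E|X|=n-o(n)$ to $\F_p(H)$.
\end{proof}

\section{Reachability Between Two Sets}\label{sec:core}

This section proves our core technical result. Two sets of constant size are joined with polynomially small failure probability, even after a small fraction of the edges at each vertex has been deleted.

\begin{theorem}[Target Set Reachability]\label{thm:core}
Fix $\theta,\alpha\in(0,1)$ and $c>C(\theta)$. There are $\eta>0$ and $K$ such that the following holds for large $n$. Let
\begin{itemize}
\item $G$ be a $(\theta,\alpha)$-expander,
\item $H$ be a subgraph of $G$, not necessarily spanning, of minimum degree at least $(1-\eta)d$,
\item $S,T\subseteq V(H)$ have at least $K$ vertices each, and
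\item $c\log n/d\le p\le1$.
\end{itemize}
Then $S$ reaches $T$ in $\F_p(H)$ with probability at least $1-n^{-3}$.
\end{theorem}

Note that $d\ge\log n$ here, so $d\to\infty$. We first show that mass spreads quickly under $e^{tP}$ (Lemma~\ref{lem:spread}). From this we build a random walk (Lemmas~\ref{lem:flow} and~\ref{lem:walk}) and bound its overlap with a fixed walk (Lemma~\ref{lem:overlap}). Janson's inequality then finishes the proof.

\subsection{Spreading of Mass}

\begin{lemma}[Spreading Inequality]\label{lem:spread}
Let $\theta\in(0,1)$ and $0<r<1/C(\theta)$. There is $c_0>0$ such that for every $(\theta,\alpha)$-expander, every $t\ge0$ and every $X\subseteq V$ with $e^{2t}|X|\le\alpha n$,
\[
\sum_{y\in V}\min\bigl\{e^{-rt},(e^{tP}\one_X)(y)\bigr\}\ge c_0e^{rt}|X| .
\]
\end{lemma}
\begin{proof}
Put $r_0=1/C(\theta)\le1$, $q_0=(r_0-r)/3$ and $\zeta=\arcosh(1/\theta)$. We prove an inequality for each power function with exponent in $[q_0,1]$, and then splice these powers into one concave function.

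\emph{Powers.} Let $q\in[q_0,1]$ and $w=2/q-1\ge1$. The function $z\mapsto\cosh(w\arcosh z)$ is convex on $[1,\infty)$, because its derivative at $z=\cosh\xi$ is $w\sinh(w\xi)/\sinh\xi$, which is nondecreasing in $\xi$. Its tangent at $z=1/\theta$ gives
\[
\cosh(w\xi)\ge\theta\cosh(w\zeta)\cosh\xi+c_w(\theta\cosh\xi-1),
\]
where $c_w=w\sinh(w\zeta)\coth\zeta-\cosh(w\zeta)\ge0$. The function $\beta(q)=qc_w$ is continuous, and $\beta(1)=0$. By~\eqref{eq:C}, $\theta\cosh(w\zeta)\ge wr_0$. Substitute $e^{-\xi}=x^{q/2}$ and multiply by $2qx^{q/2}$ to obtain
\begin{equation}\label{eq:power}
q(x^{q-1}+x)\ge r_0(2-q)(1+x^q)+\beta(q)\bigl(\theta(1+x^q)-2x^{q/2}\bigr)\qquad(0<x\le1).
\end{equation}

\emph{Splicing.} For a small $\sigma>0$, let $q(s)=1$ on $[0,1]$ and $q(s)=\max\{q_0,1-\sigma\log s\}$ for $s>1$. Define $\Psi$ by $\Psi(s)=s$ on $[0,1]$ and $s\Psi'(s)=q(s)\Psi(s)$. Then $\Psi$ is increasing and concave, and $\Psi(a)/\Psi(b)\le(a/b)^{q_0}$ for $a\le b$. Put
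\[
g(s)=\sqrt{\beta(q(s))\Psi(s)},\qquad h(s)=r_0(2-q(s))\Psi(s).
\]
We claim that, if $\sigma$ is small enough, then for all $a,b\ge0$
\begin{equation}\label{eq:two}
\Psi'(a)b+\Psi'(b)a-h(a)-h(b)-\theta\bigl(g(a)^2+g(b)^2\bigr)+2g(a)g(b)\ge-q_0\bigl(\Psi(a)+\Psi(b)\bigr).
\end{equation}
Assume $a\le b$ and $b>0$, and let $\Lambda(a,b)$ be the left side divided by $\Psi(b)$. Fix $x_0\in(0,1)$.

If $x=a/b\ge x_0$, then $|q(a)-q(b)|\le\sigma\log(1/x_0)$ and $\Psi(a)/\Psi(b)=x^{q(b)}(1+o(1))$, uniformly as $\sigma\to0$. So $\Lambda(a,b)$ is within $o(1)$ of the difference of the two sides of~\eqref{eq:power} with $q=q(b)$. Hence $\Lambda(a,b)\ge-o(1)$.

If $a<x_0b$, then $\Psi'(a)b\ge\Psi'(x_0b)b$ by concavity. All other terms of $\Lambda$ that involve $a$ are $O(x_0^{q_0/2})$ throughout $0\le a\le x_0b$, with a constant independent of $\sigma$. Hence $\Lambda(a,b)\ge\Lambda(x_0b,b)-O(x_0^{q_0/2})$. Choosing first $x_0$ and then $\sigma$ gives $\Lambda\ge-q_0$, which proves~\eqref{eq:two}.

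\emph{Evolution.} Let $F=F_s=e^{s(P+r_0I)}\one_X$ for $0\le s\le t$. The function $g\circ F$ vanishes where $F\le1$. Its support thus has size at most $\sum F\le e^{2t}|X|\le\alpha n$, and so $\langle g\circ F,P(g\circ F)\rangle\le\theta\|g\circ F\|_2^2$. Sum~\eqref{eq:two} over $(a,b)=(F(x),F(y))$ with weights $P(x,y)/2$. This yields
\[
\sum_x\Psi'(F(x))(PF)(x)\ge\sum_x\bigl(h(F(x))-q_0\Psi(F(x))\bigr).
\]
Since $r_0s\Psi'(s)+h(s)=2r_0\Psi(s)$, we get $\frac{d}{ds}\sum\Psi(F_s)\ge(2r_0-q_0)\sum\Psi(F_s)$. Therefore $\sum\Psi(F_t)\ge e^{(2r_0-q_0)t}|X|$.

Finally, $\Psi(s)=O(s^{q_0})$ for $s\ge1$, and $F_t\le e^{2t}$. So $\Psi(F_t)=O(e^{2q_0t})\min\{1,F_t\}$, and $\sum\min\{1,F_t\}\ge c_0e^{(r_0+r)t}|X|$ for some $c_0>0$. Dividing by $e^{r_0t}$ and using $e^{-r_0t}\le e^{-rt}$ completes the proof.
\end{proof}

\subsection{An Unpredictable Walk}

We now work in the setting of Theorem~\ref{thm:core}. Fix $1/c<r<r'<1/C(\theta)$. Let $\tau$ be a large integer, and put
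\[
R=\lceil e^{r\tau}\rceil,\qquad\ell=\tau^3,\qquad\delta=\tau/\ell,\qquad\alpha'=\alpha e^{-2\tau}.
\]
We choose $\tau$ first, then a small $\eta\le\alpha/4$, and then let $n\to\infty$. From the next subsection on, implicit constants may depend on $\tau$.

A \emph{route} is a sequence $(z_0,\dots,z_k)$ of vertices of $H$ in which consecutive terms are equal or adjacent in $H$. It has $k$ \emph{steps}. Its \emph{moves} are the pairs $(\{z_{j-1},z_j\},j)$ with $z_{j-1}\ne z_j$. Its \emph{weight} $w$ is $\delta/d$ raised to the number of moves. A \emph{block} is a route with $\ell$ steps that has at least one move and never returns to a vertex it has left.

\begin{lemma}\label{lem:flow}
Let $X\subseteq V(H)$ with $|X|\le\alpha'n$. For each $x\in X$ there is a probability distribution $\nu_{X,x}$ on the blocks starting at $x$ such that, for every block $b$ and every vertex $y$,
\[
\nu_{X,x}(b)\le\frac{w(b)}{4\ell R}\qquad\text{and}\qquad\sum_{x\in X}\nu_{X,x}(\text{the block ends at }y)\le R^{-2}.
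\]
\end{lemma}
\begin{proof}
For $Y\subseteq X$, let $M(Y,y)$ be the total weight of the blocks from $Y$ to $y$. We compare it with $(e^{\tau P}\one_Y)(y)$, to which each walk in $G$ from $Y$ to $y$ with $k$ edges contributes $(\tau/d)^k/k!$.

If the walk is a path in $H$ and $1\le k\le10\tau$, then it contributes $\binom\ell k(\delta/d)^k\ge\frac12(\tau/d)^k/k!$ to $M(Y,y)$. Summed over $y$, the remaining walks contribute at most $3|Y|$ to $e^{\tau P}\one_Y$. Indeed, those with $k=0$ give $|Y|$, and those with $k>10\tau$ give at most $|Y|$. The other walks that leave $H$ or repeat a vertex give at most $10\tau(\eta+10\tau/d)e^\tau|Y|\le|Y|$. By Lemma~\ref{lem:spread} with $r'$ in place of $r$, for large $\tau$,
\begin{equation}\label{eq:hall}
\sum_y\min\{1/R,M(Y,y)\}\ge\tfrac12(c_0e^{r'\tau}-3)|Y|\ge4\ell R|Y|.
\end{equation}

Form a network with an arc of capacity $1$ from a source to each $x\in X$. Add an arc of capacity $M(\{x\},y)/(4\ell R)$ from $x$ to a copy of each vertex $y$, and an arc of capacity $R^{-2}$ from that copy to a sink. A cut whose source side meets $X$ in $Y$ has capacity at least
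\[
|X\setminus Y|+\sum_y\min\Bigl\{R^{-2},\frac{M(Y,y)}{4\ell R}\Bigr\}\ge|X|
\]
by~\eqref{eq:hall}. So there is a flow of value $|X|$. Divide the flow from $x$ to $y$ among the blocks from $x$ to $y$ in proportion to their weights.
\end{proof}

Let $s=\lceil\log^4n\rceil$, and let $m$ be the largest integer with $sR^{2m}\le\alpha'n$. Then
\begin{equation}\label{eq:m}
sR^{2m}>\alpha'n/R^2\qquad\text{and}\qquad2m\tau\le(\log n)/r .
\end{equation}

\begin{lemma}\label{lem:walk}
Let $S\subseteq V(H)$ with $|S|=s$. There is a random concatenation $\Gamma$ of $m$ blocks, starting at a vertex $x_0\in S$, with the following properties. Let $x_i$ be the end of the $i$-th block. There is a filtration $(\A_i)$ such that $\A_i$ determines $x_0$ and the first $i$ blocks, and
\begin{enumerate}[(i)]
\item given $\A_i$, the next block equals $b$ with probability at most $w(b)/(4\ell R)$;
\item $\Pr[x_j=y]\le R^{-2j}/s$ and $\Pr[x_j=y\mid\A_i]\le R^{-2(j-i)}$ for all $i\le j$ and all $y$.
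\end{enumerate}
\end{lemma}
\begin{proof}
For $X$ as in Lemma~\ref{lem:flow}, the numbers $\pi_X(y)=R^2\sum_{x\in X}\nu_{X,x}(\text{the block ends at }y)$ lie in $[0,1]$ and have the integer sum $R^2|X|$. Hence $\pi_X$ is a convex combination of indicator vectors of sets of size $R^2|X|$. Let $\mathcal L_X$ be the corresponding distribution on sets.

We define a Markov chain $(X_i,x_i)$ with $x_i\in X_i$. Let $X_0=S$, and let $x_0$ be uniform in $S$. Given $(X_i,x_i)$, draw a block from $\nu_{X_i,x_i}$ and let $x_{i+1}$ be its end. Then draw $X_{i+1}$ from $\mathcal L_{X_i}$ conditioned on containing $x_{i+1}$. Let $\A_i$ be the history up to $(X_i,x_i)$. Then (i) holds, and $|X_i|=sR^{2i}$.

Suppose that $X_i=X$ and that $x_i$ is uniform in $X$. For $y\in X'$, the next state is $(X',y)$ with probability
\[
\frac{\pi_X(y)}{R^2|X|}\cdot\frac{\mathcal L_X(X')}{\pi_X(y)}=\frac{\mathcal L_X(X')}{|X'|}.
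\]
So $x_{i+1}$ is uniform in $X_{i+1}$ given $X_{i+1}$. By induction, the chain started from $X_i$ and a uniform $x_i\in X_i$ has $x_j=y$ with probability at most $1/|X_j|$. Conditioning on the value of $x_i$ multiplies this by at most $|X_i|$. This proves~(ii).
\end{proof}

\subsection{Overlaps}

Fix a route $\gamma$. A move of another route on the same time steps is \emph{shared} if it is also a move of $\gamma$. The \emph{reduced weight} of such a route is $\delta/d$ raised to the number of its unshared moves. The steps out of a given vertex at a given time have total reduced weight at most $3$, and so do the steps into it. One particular unshared move has weight at most $1/d$. This gives three bounds on total reduced weight, for routes on a fixed interval of $k$ steps.
\begin{enumerate}[(E1)]
\item The routes with a shared move have total at most $2k3^k$. To see this, choose a shared move and its direction, and extend in both directions of time.
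\item The routes with a shared move whose last move is unshared and ends at a given vertex have total at most $2k^23^k/d$. Here we also choose the time of the last move.
\item Suppose that $\gamma$ is a block on this interval. The blocks that start at a given vertex and whose last move is shared have total at most $\ell+O(1/d)$. Indeed, a block whose moves are all shared follows a subpath of $\gamma$ and is determined by its end. In any other such block, the last unshared move enters one of the at most $\ell+1$ vertices of $\gamma$.
\end{enumerate}

\begin{lemma}\label{lem:overlap}
Let $\gamma$ be a fixed concatenation of $m$ blocks, and let $\Gamma$ be as in Lemma~\ref{lem:walk}. Let $\Pi_j$ be $d/\delta$ raised to the number of shared moves in the first $j$ blocks of $\Gamma$. Put $g(y)=\E[\Pi_m;\ \Pi_m>1,\ x_m=y]$. Then, uniformly in $\gamma$,
\[
\|g\|_1=O(1/s)\qquad\text{and}\qquad\|g\|_2=O(m/\sqrt{ns}).
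\]
\end{lemma}
\begin{proof}
Put $Q_0=0$ and $D_0=1/s$. For $j\ge1$ define
\begin{align*}
a_j&=\E[\Pi_j;\ \text{block $j$ has a shared move}],\\
Q_j&=\E[\Pi_j;\ \text{the last move of block $j$ is shared}],\\
D_j&=\max_y\E[\Pi_j;\ \text{the last move of block $j$ is unshared},\ x_j=y].
\end{align*}
Thus $\E[\Pi_j;x_j=y]\le Q_j+D_j$ for all $y$. Let $B=2\ell3^\ell$. Lemma~\ref{lem:walk}(i), together with (E1) and (E3), gives
\begin{equation}\label{eq:rec1}
a_j\le B(Q_{j-1}+D_{j-1}),\qquad Q_j\le\frac{Q_{j-1}}{2R}+BD_{j-1}.
\end{equation}

To bound $D_j$, fix a constant $k$, and split according to the last block $i\le j$ with a shared move. If there is no such block, or if $i\le j-k$, use Lemma~\ref{lem:walk}(ii). If $i>j-k$, apply Lemma~\ref{lem:walk}(i) and (E2) to the blocks $i,\dots,j$. We obtain
\begin{equation}\label{eq:rec2}
D_j\le\frac{R^{-2j}}s+\sum_{1\le i\le j-k}a_iR^{-2(j-i)}+O_k(1/d)\sum_{\max(0,j-k)<i\le j}(Q_{i-1}+D_{i-1}).
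\end{equation}

We show by induction that $D_j\le2R^{-j}/s$ and $Q_j\le4BR\cdot R^{-j}/s$. The bound on $Q_j$ follows from~\eqref{eq:rec1}. So does $a_i\le B'R^{-i}/s$ for $i\le j$, where $B'=BR(4BR+2)$. The second term of~\eqref{eq:rec2} is then at most $2B'R^{-k}\cdot R^{-j}/s$, and we fix $k$ with $2B'R^{-k}\le1/2$. The third term is $O_k(1/d)R^{-j}/s$, which is at most $R^{-j}/(2s)$ for large $n$. This completes the induction.

Now write $g=\sum_{i=1}^mg_i$ according to the last block $i$ with a shared move. We have $\|g_i\|_1\le a_i$, and $\|g_i\|_\infty\le a_iR^{-2(m-i)}$ by Lemma~\ref{lem:walk}(ii). Hence $\|g_i\|_2\le a_iR^{-(m-i)}\le B'R^{-m}/s$. Sum over $i$ and use~\eqref{eq:m}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

We use Janson's inequality~\cite[Theorem~2.14]{JLR} in the following form. Keep the elements of a finite set independently. For nonempty subsets $A_i$, let $I_i$ indicate that all of $A_i$ is kept, and let $c_i\ge0$. Then
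\begin{equation}\label{eq:janson}
\Pr[\text{all }I_i=0]\le\exp\Bigl(-\frac{(\sum_ic_i\E I_i)^2}{2\Delta}\Bigr),\qquad\Delta=\sum_{(i,j):\,A_i\cap A_j\ne\emptyset}c_ic_j\E[I_iI_j].
\end{equation}
The weighted form follows from the usual one by repeating sets and passing to a limit.

By Lemma~\ref{lem:compare} we may work in the Poisson model for time $c\log n$. Let $\eps=(c-1/r)/3$. Apply Lemma~\ref{lem:seed}(i) to $S$ during the first $\eps\log n$ time units, and to $T$, in reversed time, during the last $\eps\log n$. It then suffices to show that any two sets $S,T$ of size $s$ are joined within time $(1/r+\eps)\log n$, with failure probability $e^{-\Omega(\log^2n)}$.

\paragraph*{Joining the Two Halves.}
Take independent routes $\Gamma$ from $S$ and $\Gamma'$ from $T$ as in Lemma~\ref{lem:walk}. Let $\mu$ and $\mu'$ be the laws of their ends. By~\eqref{eq:m}, both are bounded pointwise by $\kappa/n$, where $\kappa=R^2/\alpha'$.

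The matrix $\tilde P=(I+\delta P)/(1+\delta)$ has nonnegative eigenvalues, and the second largest is at most $1-\delta\alpha/2$. Choose a constant $\ell_0$ with $\kappa(1-\delta\alpha/2)^{\ell_0}\le1/4$. Then $\langle\mu,\tilde P^{\ell_0}\mu'\rangle\ge3/(4n)$. A $\tilde P$-walk started in $V(H)$ uses an edge outside $H$ within $\ell_0$ steps with probability at most $\eta\ell_0$. Such walks contribute at most $\eta\ell_0\kappa/n$, which is at most $1/(4n)$ for small $\eta$. Let $N(x,y)$ be the total weight of the routes with $\ell_0$ steps from $x$ to $y$. It follows that
\[
\langle\mu,N\mu'\rangle\ge\frac1{2n}.
\]
The matrix $N$ is symmetric and has bounded row sums.

Consider routes $\gamma=\gamma^-\gamma^0\gamma^+$ whose three parts have $m\ell$, $\ell_0$ and $m\ell$ steps. Define
\[
\rho(\gamma)=n\,\Pr[\Gamma=\gamma^-]\,w(\gamma^0)\,\Pr[\Gamma'=\text{the reverse of }\gamma^+].
\]
The total mass of $\rho$ is $|\rho|=n\langle\mu,N\mu'\rangle\ge1/2$.

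\paragraph*{Applying Janson's Inequality.}
Take $2m\ell+\ell_0$ consecutive time slots, each of length $-d\log(1-\delta/d)=(1+o(1))\delta$. By~\eqref{eq:m} they fit into the available time. Keep the move $(e,j)$ if $e$ has a label in slot $j$. Moves are kept independently with probability $\delta/d$. If all moves of some $\gamma$ with $\rho(\gamma)>0$ are kept, then $S$ reaches $T$. Apply~\eqref{eq:janson} with $c_\gamma=\rho(\gamma)/w(\gamma)$. Then $\sum c_\gamma\E I_\gamma=|\rho|$, and
\[
\Delta=\sum_\gamma\rho(\gamma)\sum_{\gamma':\,|\gamma\cap\gamma'|\ge1}\rho(\gamma')(d/\delta)^{|\gamma\cap\gamma'|},
\]
where $|\gamma\cap\gamma'|$ counts common moves.

Fix $\gamma$ with $\rho(\gamma)>0$. Let $g$ and $g'$ be given by Lemma~\ref{lem:overlap} for $\gamma^-$ and for the reverse of $\gamma^+$. By (E1), the routes $\gamma'$ that share a move with $\gamma^0$ contribute at most
\[
O(n)\|\mu+g\|_\infty\|\mu'+g'\|_\infty=O(m^2/s)
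\]
to the inner sum. The other routes contribute at most
\begin{multline*}
n\bigl(\langle g,N\mu'\rangle+\langle\mu,Ng'\rangle+\langle g,Ng'\rangle\bigr)\\
=O(n)\bigl(\|g\|_1\|\mu'\|_\infty+\|\mu\|_\infty\|g'\|_1+\|g\|_2\|g'\|_2\bigr)=O(m^2/s).
\end{multline*}
So $\Delta=O(|\rho|m^2/s)$, and the failure probability is $e^{-\Omega(s/m^2)}=e^{-\Omega(\log^2n)}$. \qed

\section{Threshold for Giant Closed Connected Component}\label{sec:closed}

The first result of this section applies to all expanders.

\begin{theorem}[Giant Closed Component]\label{thm:closed}
Fix $\theta,\alpha\in(0,1)$, $c>C(\theta)$ and $\eps>0$. Let $G$ be a $(\theta,\alpha)$-expander, and let $\G\sim\F_p(G)$, where
\[
\frac{c\log n}d+2a\le p\le1\qquad\text{and}\qquad\eps\log n\le ad\le3\log n .
\]
Then there is a random set $Z$ such that $\G[Z]$ is temporally connected a.a.s., and $\Pr[v\notin Z]\le n^{o(1)}(1-a)^d$ uniformly in $v\in V$.
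\end{theorem}

Here $(1-a)^d\le n^{-\eps}$. Since $C$ is continuous, this gives the positive half of part~(ii) of the Main Theorem. When $C(\theta)=1$ we have matching lower bounds.

\begin{theorem}[Universal Threshold]\label{thm:universal}
Fix $\alpha,\eps>0$. Suppose that $\lambda_2\le\theta_*d$, or that $G$ is a $(\theta_*,\alpha)$-expander. Let $L$ be either $\Lo$ or $\Lc$ in $\F_p(G)$, and put
\[
p_0=\frac{\log n}d,\qquad D=n\Bigl(1-\frac{p-p_0}2\Bigr)^d .
\]
\begin{enumerate}[(i)]
\item If $pd-\log n\to-\infty$, then $L=o(n)$ a.a.s.
\item If $(1+\eps)p_0\le p\le1$, then $L=n-o(n)$ a.a.s. More precisely, a.a.s.\ $n-L=Dn^{o(1)}$ if $D\ge n^\eps$, and $L=n$ if $D\le n^{-\eps}$.
\end{enumerate}
\end{theorem}

For $d\gg\log n$ and $p=cp_0$ we have $D=n^{(3-c)/2+o(1)}$.

\subsection{Lower Bounds}

\begin{lemma}\label{lem:lower}
Let $G$ be any $d$-regular graph.
\begin{enumerate}[(i)]
\item If $pd-\log n\to-\infty$, then $\Lo=o(n)$ a.a.s.
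\item Suppose that $0\le2a\le p\le1$, that $(p-2a)d-\log n\to-\infty$, and that $n(1-a)^d\to\infty$. Then $n-\Lo\ge n(1-a)^d/4$ a.a.s.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:first}, $\E\Lo^2\le ne^{pd}$, which gives~(i).

For~(ii), put $\pi=(1-a)^d$. Let $U$ and $W$ be the sets of vertices that have no edge with label in $[0,a]$ and in $[p-a,p]$, respectively. Both sizes have mean $n\pi$ and variance at most $n\pi+2adn\pi^2$. As $ad\le\log n$, both are at least $n\pi/2$ a.a.s.

A temporal path from $u\in U$ to $v\in W$ has all its labels in $(a,p-a)$. Given a path with ends $u\ne v$, each end has at least $d-2$ edges that are neither on the path nor equal to $uv$. So the expected number of pairs $(u,v)\in U\times W$ such that $u$ reaches $v$ is at most
\[
n\pi+(1-a)^{2d-4}\,ne^{(p-2a)d}=o(n^2\pi^2).
\]
If a component misses fewer than $n\pi/4$ vertices, it contains at least $n^2\pi^2/16$ such pairs. Markov's inequality finishes the proof.
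\end{proof}

\subsection{Upper Bound}

We delete the vertices that have few edges near either end of $[0,p]$. Each remaining vertex then has constant-size sets of early and late neighbors, and we join these sets by Theorem~\ref{thm:core}.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $\eta<1$ and $K\ge3/\eps$ as in Theorem~\ref{thm:core}. Call $[0,a]$ and $[p-a,p]$ the \emph{outer intervals}. Let $B$ be the set of vertices that have fewer than $2K$ edges in at least one outer interval, and let $Z=V\setminus B$. Since $a\le1/2$ and $ad\le3\log n$,
\[
\Pr[v\in B]\le\pi:=2\Pr[\operatorname{Bin}(d-K,a)<2K]\le(\log n)^{O(1)}(1-a)^d\le n^{-\eps+o(1)}.
\]

\paragraph*{Phase 1.}
Every vertex \emph{marks} its $2K$ earliest edges in $[0,a]$ and its $2K$ latest edges in $[p-a,p]$, or all its edges in the interval if there are fewer. We claim that a.a.s.\ every vertex $v$ has
\begin{enumerate}[(a)]
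\item fewer than $K$ edges to $B$ with labels in the outer intervals;
\item at most $\eta d/2$ neighbors in $B$, in the graph $G$; and
\item at most $\eta d/2$ marked edges.
\end{enumerate}

Fix $K$ neighbors of $v$. Each has at least $d-K$ edges that lead neither to $v$ nor to another of these neighbors, and these edge sets are disjoint. So, even given the labels of the edges at $v$, all $K$ neighbors lie in $B$ with probability at most $\pi^K\le n^{-3+o(1)}$. Thus (a) fails at $v$ with probability at most $\binom dK(2a\pi)^K\le n^{-3+o(1)}$. By Markov's inequality for the number of $K$-sets of neighbors in $B$, (b) fails at $v$ with probability $O(\pi^K)$.

For~(c), fix $j=\lceil\eta d/4\rceil$ neighbors $x_1,\dots,x_j$ of $v$. Let $E_i$ consist of $vx_i$ and the edges from $x_i$ to vertices outside $\{v,x_1,\dots,x_j\}$. These sets are disjoint and have size at least $d/2$. If $x_i$ marks $vx_i$, then within $E_i$ the label of $vx_i$ is among the $2K$ smallest, or among the $2K$ largest that do not exceed $p$. By symmetry this has probability at most $8K/d$, independently for each $i$. So $j$ neighbors mark their edge to $v$ with probability at most $(8K)^j/j!=n^{-\omega(1)}$, using $d\ge\log n$. The vertex $v$ itself marks at most $4K$ edges. A union bound proves the claim.

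\paragraph*{Phase 2.}
Condition on the marked edges and their labels. This determines $Z$ and the subgraph $H$ of $G[Z]$ formed by the unmarked edges. By the claim we may assume that $H$ has minimum degree at least $(1-\eta)d$. We may also assume that every $v\in Z$ is joined by marked edges in $[0,a]$ to a set $S_v\subseteq Z$, and by marked edges in $[p-a,p]$ to a set $T_v\subseteq Z$, each of size $K$.

The conditioning says only that each unmarked edge avoids a known initial part of $[0,a]$ and a known final part of $[p-a,p]$. So the unmarked labels are independent, and each is uniform on a subset of $[0,1]$ that contains $(a,p-a)$. After thinning and shifting, the edges of $H$ with labels in $(a,p-a)$ form a copy of $\F_{p-2a}(H)$. By Theorem~\ref{thm:core} and a union bound, with probability at least $1-1/n$ the set $S_u$ reaches $T_v$ in this copy for all $u,v\in Z$. Then $\G[Z]$ is temporally connected.
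\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Part~(i) is Lemma~\ref{lem:lower}(i). For~(ii), we use that the derivative of $\log(1-a)$ is at least $-2$ on $[0,1/2]$.

Under either hypothesis on $G$, Theorem~\ref{thm:closed} applies with any fixed $c\in(1,1+\eps)$. Take $a=\min\{(p-cp_0)/2,\,3p_0\}$. Then $\E|V\setminus Z|\le n^{o(1)}\max\{Dn^{c-1},n^{-2}\}$. Since $D\le n^{1-\eps/2}$ and $c$ is arbitrarily close to $1$, Markov's inequality gives all the upper bounds on $n-L$.

If $D\ge n^\eps$, apply Lemma~\ref{lem:lower}(ii) with $a=(p-p_0)/2+(\log\log n)/d$. It gives $n-L\ge D/(4\log^2n)$ a.a.s.
\end{proof}

\section{Optimality of the Constant}\label{sec:opt}

For $\theta\le\theta_*$, the constant $C(\theta)=1$ is optimal by Lemma~\ref{lem:lower}(i). For larger $\theta$, we construct graphs with two vertices that a.a.s.\ lie in no common component, not even an open one.

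\begin{theorem}[Optimality]\label{thm:opt}
Let $\theta_*<\theta<1$ and $0<c<C(\theta)$. There are arbitrarily large $d$-regular graphs $G$, with $\lambda_2\le\theta d$ and $d=\Theta(\log^3n)$, that contain vertices $u,v$ such that a.a.s.\ $u$ does not reach $v$ in $\F_p(G)$ for $p=c\log n/d$.
\end{theorem}
\begin{proof}
Since $C$ is continuous, it suffices to achieve $\lambda_2\le(\theta+o(1))d$. Put $\zeta=\arcosh(1/\theta)<\zeta_*$, $a=\theta e^\zeta/2$ and $b=\theta e^{-\zeta}/2$. Then $a+b=1$ and $2\sqrt{ab}=\theta$.

\paragraph*{A Chain on Layers.}
Define a Markov chain $Q$ on $\{-k,\dots,k\}$, where $k\to\infty$. From $i\ne0$ it steps towards $0$ with probability $a$. With probability $b$ it steps away from $0$, or stays put if $|i|=k$. From $0$ it steps to each neighbor with probability $b$, and otherwise stays. The chain is reversible with respect to $e^{-2\zeta|i|}$. Deleting the state $0$ from the symmetrized matrix leaves a nonnegative matrix with row sums at most $\theta$. By interlacing, the second eigenvalue of $Q$ is at most $\theta$.

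\paragraph*{The Graph.}
Let $d=2k^3$ and $n_i=d^3e^{2\zeta(k-|i|)}$, and take disjoint layers $V_i$ of size $\lceil n_i\rceil$. Then $\log n\sim2\zeta k$. Join distinct vertices $x\in V_i$ and $y\in V_j$ independently with probability $(1-k^{-1/2})dQ(i,j)/n_j$, which is symmetric in $i$ and $j$.

By Chernoff's bound, a.a.s.\ all degrees are less than $d$, and each vertex of $V_i$ has $dQ(i,j)+o(d)$ neighbors in $V_j$. In a random graph with independent edges and maximum expected degree $\Theta(d)\gg\log n$, a.a.s.\ every eigenvalue is within $O(\sqrt{d\log n})$ of the corresponding eigenvalue of the expected adjacency matrix~\cite[Theorem~1]{CR}. Up to an error of norm $o(d)$, the expected matrix acts as $dQ$ on functions that are constant on layers, and as zero on their orthogonal complement. We can therefore fix an outcome with the stated degrees and $\lambda_2\le(\theta+o(1))d$.

Next we make the graph regular. Delete at most one edge between each two consecutive layers so that the number of edges between them is even. The total deficit $\sum_{x\in V_i}(d-\deg x)$ of each layer is now even. Inside each layer, add as many edges as possible while keeping the degrees at most $d$. The vertices still of degree less than $d$ in this layer are pairwise adjacent. So there are at most $d$ of them, and at least $(d^3-d)/2$ edges were added.

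Suppose that a deficit remains. By parity there are deficient vertices $x,x'$ in the layer, where $x=x'$ only if this vertex lacks two edges. At most $2d^2$ edges meet their closed neighborhoods, so some added edge $zz'$ does not. Replacing it by $xz$ and $x'z'$ contradicts maximality. Hence the resulting graph $G$ is $d$-regular. We changed $o(d)$ edges at each vertex, so the estimates on $\lambda_2$ and on the numbers of neighbors still hold.

\paragraph*{A Test Function.}
Let $\mu=\theta\cosh\zeta_*>1$, and put
\[
f_1(i)=e^{\zeta_*i+\zeta|i|},\qquad f_2(i)=e^{(\zeta-\zeta_*)|i|},\qquad f=f_1+K_1f_2+K_2e^{(\zeta-\zeta_*)k}.
\]
Both $f_1$ and $f_2$ satisfy $Qf_j=\mu f_j$ at all $i$ with $0<|i|<k$. At $i=0$ we have $Qf_1=O(1)$ and $\mu f_2-Qf_2\ge\mu-1$. At $i=k$ we have $Qf_1\le f_1$. The values $Qf_1(-k)$ and $Qf_2(\pm k)$ are $O(e^{(\zeta-\zeta_*)k})$. Choosing first $K_1$ and then $K_2$ as large constants, we get $Qf\le\mu f$ everywhere.

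The values of $f$ on consecutive layers have bounded ratio. Viewing $f$ as a function on $V$, we thus have $Pf\le(\mu+o(1))f$. For $u\in V_{-k}$ and $v\in V_k$, inequality~\eqref{eq:first} gives
\[
\Pr[u\text{ reaches }v]\le e^{(\mu+o(1))pd}\,\frac{f(u)}{f(v)}=O\bigl(e^{(\mu+o(1))pd-2\zeta_*k}\bigr)=n^{c\mu-\zeta_*/\zeta+o(1)}.
\]
This tends to zero, because $\zeta_*/(\zeta\mu)=C(\theta)>c$.
\end{proof}

Theorem~\ref{thm:opt} does not exclude a giant component that avoids $u$ or $v$. The next example shows that a spectral gap alone does not force the threshold $\log n/d$, even if only the size matters.

\begin{proposition}
There are arbitrarily large $d$-regular graphs with $\lambda_2\le4d/5$ and $d=\Theta(\log^2n)$ for which $\Lo=o(n)$ a.a.s.\ at $p=1.004\log n/d$.
\end{proposition}
\begin{proof}
There are arbitrarily large $5$-regular graphs with second eigenvalue at most $4$~\cite{MSS}. In such a graph, replace the vertices by independent sets of size $d/5$ and the edges by complete bipartite graphs. The resulting graph $G$ has $\lambda_2\le4d/5$.

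A simple random walk on $G$ projects to the $5$-regular graph and lifts to the $5$-regular tree. Let $W_k$ be the distance of the lift from its start after $k$ steps. In each step, $e^{W_k/10}+1$ grows in conditional expectation by a factor of at most $\mu=0.8e^{0.1}+0.2e^{-0.1}<1.0652$. So $\E e^{W_k/10}\le2\mu^k$.

It follows that the expected number of temporal paths from a given vertex whose lift ends at distance more than $0.7\log n$ is at most $2e^{\mu pd}n^{-0.07}=o(n)$. All other paths from that vertex end in a fixed set of $O(d\,4^{0.7\log n})=o(n)$ vertices. Hence $\E\Lo^2=o(n^2)$.
\end{proof}

\section{Sharp Threshold for Giant Open Connected Component}\label{sec:sharp}

For large $\theta$, the location of the threshold depends on the graph. We show that for open components the threshold is nevertheless sharp.

\begin{theorem}[Sharp Threshold on Every Expander]\label{thm:sharp}
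Fix $\alpha\in(0,1)$. Let $\lambda_2\le(1-\alpha)d$ and $d/\log n\to\infty$. There is $p_c=p_c(G)=\Theta(\log n/d)$ such that, for every fixed $\eps>0$,
\begin{enumerate}[(i)]
\item $\Lo=o(n)$ a.a.s., if $p\le(1-\eps)p_c$; and
\item $\Lo=n-o(n)$ a.a.s., if $p\ge(1+\eps)p_c$.
\end{enumerate}
\end{theorem}

Deleting one edge can shrink the largest component drastically only if some vertex reaches, or is reached by, many others in half of the time. In that case we will find one fixed vertex that serves as a hub.

We first study such vertices, using a martingale in the spirit of Aldous~\cite{Aldous}. In the Poisson model on $G$, let $R_t(v)$ be the set reached from $v$ by time $t$, and let $m(t)=\max_v\E|R_t(v)|$.

\begin{lemma}\label{lem:hub}
Let $G$ be as in Theorem~\ref{thm:sharp}, let $t=O(\log n)$, and fix $\eps>0$.
\begin{enumerate}[(i)]
\item A.a.s., $|R_t(v)|\le m(t)\log^3n$ for all $v$.
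\item If $m(t)\ge n^{1-o(1)}$, then there is a deterministic vertex $v$ with $|R_{t+\eps\log n}(v)|=n-o(n)$ a.a.s.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_u(X)$ be the expected number of vertices reached from a set $X$ in time $u$. Adding a vertex to $X$ increases $h_u(X)$ by at most $m(u)$. Also $\partial_uh_u(X)\le h_u(X)$, since a reached set grows at a rate no larger than its size.

Fix $v$. The martingale $N_s=h_{t-s}(R_s(v))$ ends at $N_t=|R_t(v)|$. Its jumps lie in $[0,m(t-s)]$. By the backward equation, the sum over possible jumps of rate times size equals $(\partial_uh_u)(R_s(v))$ at $u=t-s$, and this is at most $N_s$. Consequently
\begin{equation}\label{eq:var}
\operatorname{Var}(N_t\mid\text{history up to time }s)\le N_s\int_0^{t-s}m(u)\,du .
\end{equation}

For~(i), let $\phi_s=1/((1+s)m(t))$. Since $e^x-1-x\le x^2$ on $[0,1]$, the drift of $e^{\phi_sN_s}$ is at most $e^{\phi_sN_s}N_s(\phi_s'+m(t)\phi_s^2)=0$. So $\E e^{\phi_tN_t}\le e$, and (i) follows from Markov's inequality and a union bound.

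For~(ii), decrease $t$ if necessary so that $n^{1-o(1)}\le m(t)\le n/\log^2n$. For $u\le t$ and any starting vertex, \eqref{eq:var} with horizon $u$ gives
\[
\E|R_u|^2\le(1+t)m(t)\E|R_u|\le\tfrac n2\E|R_u|.
\]
By~\eqref{eq:cut}, it follows that $\frac d{du}\E|R_u|\ge\frac\alpha2\E|R_u|$. Hence $m(u)\le e^{-\alpha(t-u)/2}m(t)$, and the right side of~\eqref{eq:var} is at most $\frac2\alpha e^{-\alpha s/2}m(t)N_s$.

Let $v$ attain $m(t)$, and let $\sigma=\lceil\log\log n\rceil$. Then $\sigma<t$, because $m(t)\le e^t$. We have $\E N_\sigma=m(t)$ and $\E N_\sigma^2\le(1+2/\alpha)m(t)^2$. By the Paley--Zygmund inequality, $N_\sigma\ge m(t)/2$ with probability bounded away from zero. This event depends only on the time interval $[0,\sigma]$.

Start the process afresh from $v$ at each of the times $0,\sigma,\dots,(\sigma-1)\sigma$. The corresponding events are independent, so a.a.s.\ one of them occurs. For the first one that does, Chebyshev's inequality and~\eqref{eq:var} show that $N_t\ge m(t)/4$ a.a.s. Thus $v$ reaches $n^{1-o(1)}$ vertices by time $t+\sigma^2$, and Lemma~\ref{lem:seed}(ii) completes the proof.
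\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $p_c$ so that $\E\Lo=n/2$ at $p_c$. By Lemma~\ref{lem:lower}(i) and Theorem~\ref{thm:closed}, such a value exists and is $\Theta(\log n/d)$. We prove the following claim for every fixed $\eps\in(0,1)$: if $p=\Theta(\log n/d)$ and $\E\Lo=\Omega(n)$ at $p$, then $\Lo=n-o(n)$ a.a.s.\ at $(1+5\eps)p$. Taking $p=p_c$ gives~(ii). If (i) failed along a subsequence, the claim would give $\E\Lo\sim n$ at a value below $p_c$, which is a contradiction.

\paragraph*{Concentration.}
Generate $\F_q(G)$ by keeping each edge with probability $q$ and giving it an independent uniform label in $[0,1]$. Let $Y$ be the largest number of vertices that one vertex reaches using labels in $(1/2,1]$, or is reached by using labels in $[0,1/2]$. Put $\Phi=\max\{\Lo,Y\}$.

Deleting one edge $e$ decreases $\Phi$ by a factor of at most $3$. To see this, let primes denote values after the deletion, and assume by symmetry that $e$ has a label above $1/2$. Every temporal path through $e$ ends in the set that the two ends of $e$ reach without $e$ using labels above $1/2$. This set has at most $2Y'$ vertices. So $\Lo\le\Lo'+2Y'$ and $Y\le3Y'$.

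Let $f=\log\Phi$, and let $f_e$ be its value after deleting $e$. Then $0\le f-f_e\le\log3$. The Efron--Stein inequality and Russo's formula give
\[
\operatorname{Var}f\le\sum_e\E(f-f_e)^2\le(\log3)\sum_e\E(f-f_e)=(\log3)\,q\,\frac{d}{dq}\E f .
\]
As $0\le f\le\log n$, there is $q\in[p,(1+\eps)p]$ with $\operatorname{Var}f=O(\log n)$. At this $q$ we have $\Phi=\Omega(n)$ with probability bounded away from zero. By Chebyshev's inequality, a.a.s.
\[
\Phi\ge n_1:=n\exp\bigl(-(\log n)^{2/3}\bigr).
\]
Put $t=(1+\eps)qd/2$. By passing to subsequences, we may assume that one of the next two cases holds for all $n$.

\paragraph*{Case 1: $m(t)\log^3n<n_1$.}
Since $q\to0$, we have $1-e^{-t/d}\ge q/2$. So each half of $\F_q(G)$ can be obtained, with its edge order, by thinning the first labels of the edges in the Poisson model on $[0,t]$. By Lemma~\ref{lem:hub}(i) and time reversal, $Y<n_1$ a.a.s. Hence $\Lo\ge n_1$ a.a.s.

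Now consider $\F_{q+2\eps p}(G)$, and reveal the edges in the middle interval of length $q$. A.a.s.\ they give an open component $S$ of size at least $n_1$, and they have maximum degree $O(\log n)=o(d)$. Let $H$ be the spanning subgraph of the other edges. Conditionally, each of the two outer intervals contains a copy of $\F_{\eps p}(H)$. By Lemma~\ref{lem:seed}(ii), a.a.s.\ all but $o(n)$ vertices reach $S$ in the first interval and are reached from $S$ in the last. These vertices all reach one another.

\paragraph*{Case 2: $m(t)\log^3n\ge n_1$.}
Put $p'=t/d+\eps p$. By Lemmas~\ref{lem:hub}(ii) and~\ref{lem:compare}, some fixed vertex $v$ a.a.s.\ reaches $n-o(n)$ vertices in $\F_{p'}(G)$. By time reversal, it is a.a.s.\ reached by as many. So in $\F_{2p'}(G)$, a.a.s.\ all but $o(n)$ vertices reach $v$ in the first half and are reached from $v$ in the second half. These vertices all reach one another.

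Both $q+2\eps p$ and $2p'$ are at most $(1+5\eps)p$, which proves the claim.
\end{proof}

\end{document}
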